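\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}

\title{A short proof that Ramsey graphs are hard to certify in resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $n$-vertex graph is $c$-Ramsey if all its cliques and independent sets have
fewer than $c\log n$ vertices. Lauria, Pudl\'ak, R\"odl and Thapen showed that,
in the binary encoding, resolution needs $n^{\Omega(\log n)}$ steps to certify
this, whichever graph is given. We give a short elementary proof of their
theorem. It needs neither the Pr\"omel--R\"odl density lemma nor the size--width
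relation, and the only theorem it quotes is the Erd\H{o}s--Szekeres bound on
Ramsey numbers.
\end{abstract}

\section*{Introduction}

Almost all graphs on $n$ vertices have no clique or independent set of size
$2\log n$~\cite{erdos}. Convincing someone that one particular graph has this
property is another matter, and the obvious method is to inspect
$n^{\Theta(\log n)}$ sets of vertices. Lauria, Pudl\'ak, R\"odl and
Thapen~\cite{lprt} proved that, when vertices are named in binary, there is no
graph for which resolution does essentially better.

Their proof rests on two substantial theorems. A lemma of Pr\"omel and
R\"odl~\cite{pr} supplies a set of vertices in which any two large subsets are
joined by many edges. From this set they build a strategy in a game, the
strategy bounds the width of refutations, and the theorem of Ben-Sasson and
Wigderson~\cite{bw} converts width into length. Later work on the binary clique
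formula~\cite{dggm,regjr} treats stronger proof systems on random graphs. We
know of no other proof that covers all Ramsey graphs.

In this paper we remove both theorems from the argument. Each is replaced by a
lemma with a direct proof of a few lines.

The first lemma finds the dense set. Such sets are usually obtained by
repeatedly extracting sparse pairs until the Erd\H{o}s--Szemer\'edi density
theorem~\cite{eszem} is contradicted; see for example~\cite[Lemma~4]{ks}. We use
no iteration and no density theorem. Our set is the common non-neighbourhood of
one extremal independent set, and Jensen's inequality shows that it works. The
second lemma analyses a random restriction which fixes bits one at a time,
skipping any choice that would leave no vertex available. It lets us bound
length directly, without passing through width.

Two short steps are taken from~\cite{lprt}, and are proved again here: the
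pruning in Lemma~\ref{lem:prune}, and the invariant for cliques in
Definition~\ref{def:good} and Lemma~\ref{lem:extend}. The other steps also have
precedents. Maximizing a ratio, as in Lemma~\ref{lem:dense}, is the familiar way
of passing to a spread family of sets (compare~\cite{alwz}). Eliminating complex
clauses by a restriction is the method of Beame and Pitassi~\cite{bp}, and
random restrictions are applied to binary clique formulas of random graphs
in~\cite{dggm}. Our final walk through the refutation is a standard adversary
argument~\cite{pudlak}.

\medskip

Section~\ref{sec:def} states the theorem, sketches the method and fixes the
constants. Section~\ref{sec:dense} finds the dense set, and
Section~\ref{sec:lower} proves the lower bound.

\section{Definitions and results}\label{sec:def}

A \emph{clause} is a disjunction of literals. The resolution rule derives
$A\lor B$ from the \emph{premises} $A\lor x$ and $B\lor\neg x$; we call $x$ the
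\emph{pivot}. A \emph{refutation} of a CNF $\phi$ is a sequence of clauses,
ending with the empty clause, each of which belongs to $\phi$ or is derived from
two earlier ones. We write $L(\phi)$ for the least number of clauses in a
refutation, with $L(\phi)=\infty$ if there is none. Logarithms are to base~$2$,
and $c>0$ is an arbitrary fixed constant.

\begin{definition}[Ramsey graph]
A graph on $n$ vertices is \emph{$c$-Ramsey} if each of its cliques and
independent sets has fewer than $c\log n$ vertices.
\end{definition}

We use the formula of~\cite{lprt}. Let $G$ be a graph on $V=\{0,1\}^k$, and put
$n=2^k$ and $K=\lceil ck\rceil$. For each \emph{index} $i\in[K]$ there are
variables $x^i=(x^i_1,\dots,x^i_k)$, whose values name a vertex. One further
variable $y$ selects between a clique and an independent set. For $v\in V$, let
$[x^i\ne v]$ be the clause of $k$ literals which is false exactly when $x^i=v$.
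The CNF $\Psi_G$ has the following clauses, for all distinct $i,j\in[K]$.
\begin{enumerate}
\item $[x^i\ne v]\lor[x^j\ne v]$, for every vertex $v$.
\item $y\lor[x^i\ne u]\lor[x^j\ne v]$, for all adjacent $u,v$.
\item $\neg y\lor[x^i\ne u]\lor[x^j\ne v]$, for all distinct non-adjacent $u,v$.
\end{enumerate}
Thus $\Psi_G$ is unsatisfiable precisely when $G$ is $c$-Ramsey. The following
theorem is proved in Section~\ref{sec:lower}.

\begin{theorem}[\cite{lprt}]\label{thm:main}
Every graph $G$ on $n=2^k$ vertices satisfies
$L(\Psi_G)\ge n^{\Omega(\log n)}$, where the implied constant depends only
on~$c$.
\end{theorem}

There is nothing to prove when $\Psi_G$ is satisfiable, so from now on $G$ is
$c$-Ramsey and $k$ is large in terms of $c$. For these graphs the bound is
tight, since $\Psi_G$ has only $O(k^2)$ variables.

\subsection{The method}

We will find a small family of large sets of vertices, called \emph{cells}, and
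a family of \emph{good} cliques, such that any good clique with fewer than
$\epsilon k$ vertices can be extended into any cell. We then confine each index
to a random cell. If a refutation is short, then in each of its clauses that can
still be falsified, all but fewer than $\epsilon k$ indices have a whole cell of
falsifying values. This allows us to walk from the empty clause back to a clause
of $\Psi_G$, falsifying each clause on the way and keeping the exceptional
indices on a good clique. No clause of $\Psi_G$ can be falsified in this manner.

\subsection{Notation and constants}

For $U\subseteq V$, let $N(U)$ be the set of vertices adjacent to every member
of $U$, and let $F(U)$ be the set of vertices outside $U$ adjacent to no member
of $U$. Both are disjoint from $U$, and $N(\emptyset)=F(\emptyset)=V$.

A \emph{half-cube} is one of the $2k$ subsets of $V$ obtained by fixing one bit.
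A \emph{subcube} is an intersection of half-cubes; we allow both $V$ and
$\emptyset$.

Given constants $0<\delta<\frac16$ and $0<\epsilon<1$, put
\[
\lambda=1-6\delta,\qquad s=\lceil\delta k\rceil,\qquad
d=\lceil\epsilon k\rceil,\qquad M=\sum_{j\le 2d}\binom{2k}{j}.
\]
We choose first $\delta$ and then $\epsilon$, depending only on $c$, so that for
all large $k$
\begin{equation}\label{eq:const}
\lambda^{ck}\ge n^{-1/4},\qquad
\binom{\lceil ck\rceil+s}{s}\le n^{1/4},\qquad
M\,(2/\delta)^d\le n^{\delta^2}. \tag{$\star$}
\end{equation}
The first inequality clearly holds for small $\delta$. By the estimate
$\sum_{j\le b}\binom aj\le(ea/b)^b$, the left sides of the other two are at most
$n^{\delta\log(e(c+\delta)/\delta)+o(1)}$ and
$n^{\epsilon\log(2e^2/(\epsilon^2\delta))+o(1)}$. The constant terms of these
exponents tend to $0$ with $\delta$ and with $\epsilon$ respectively, so the
choice is possible.

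\section{A dense set in a Ramsey graph}\label{sec:dense}

This is the only section that uses the Ramsey property. We need the
Erd\H{o}s--Szekeres bound~\cite{eszek}: a graph with at least $\binom{a+b}{b}$
vertices has a clique of size $a$ or an independent set of size $b$.

Say that a vertex is \emph{sparse to} a set $Y$ if it has fewer than $\delta|Y|$
neighbours in~$Y$.

\begin{lemma}\label{lem:dense}
There is a set $S\subseteq V$ with $|S|\ge n^{3/4}$ such that, for every
$Y\subseteq S$ with $|Y|>n^{-\delta^2}|S|$, fewer than $n^{1/4}$ vertices of $S$
are sparse to $Y$.
\end{lemma}

\begin{proof}
Choose an independent set $I_0$, possibly empty, that maximizes
$|F(I_0)|/\lambda^{|I_0|}$, and let $S=F(I_0)$. Comparing $I_0$ with the empty
set gives $|S|\ge\lambda^{ck}n\ge n^{3/4}$. If $J\subseteq S$ is independent
then so is $I_0\cup J$, and comparing $I_0$ with this set gives
\begin{equation}\label{eq:max}
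|S\cap F(J)|\le\lambda^{|J|}\,|S|. \tag{$\dagger$}
\end{equation}

Let $Y$ be as in the statement, so that $|Y|>n^{1/2}\ge1/\delta$. Suppose that
at least $n^{1/4}$ vertices of $S$ are sparse to $Y$. They contain no clique of
size $\lceil ck\rceil$, so by~\eqref{eq:const} and the Erd\H{o}s--Szekeres bound
they contain an independent set $I$ of size $s$. For $u\in Y$, let $a(u)$ be the
number of members of $I$ that are equal or adjacent to $u$. Then
$\sum_{u\in Y}a(u)\le s(\delta|Y|+1)\le2\delta s|Y|$.

Let $J$ be a uniformly random subset of $I$. A vertex $u\in Y$ lies in $F(J)$
with probability $2^{-a(u)}$. By Jensen's inequality and~\eqref{eq:max},
\[
2^{-2\delta s}|Y|\;\le\;\sum_{u\in Y}2^{-a(u)}
\;=\;\E\,|Y\cap F(J)|
\;\le\;|S|\;\E\,\lambda^{|J|}
\;=\;\Bigl(\frac{1+\lambda}{2}\Bigr)^{s}|S|.
\]
Since $\frac{1+\lambda}{2}=1-3\delta\le2^{-3\delta}$, we get
$|Y|\le2^{-\delta s}|S|\le n^{-\delta^2}|S|$, a contradiction.
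\end{proof}

\section{The lower bound for Ramsey graphs}\label{sec:lower}

Fix $S$ as in Lemma~\ref{lem:dense}. Call a subcube \emph{short} if it is an
intersection of at most $2d$ half-cubes. There are at most $M$ short subcubes.

\begin{lemma}\label{lem:prune}
There is a non-empty set $R\subseteq S$ such that every short subcube that meets
$R$ contains at least $|S|/M$ vertices of $R$.
\end{lemma}

\begin{proof}
Begin with $R=S$. While some short subcube $Q$ has $0<|R\cap Q|<|S|/M$, replace
$R$ by $R\setminus Q$. No subcube is used twice, so fewer than $|S|$ vertices
are removed in all.
\end{proof}

\begin{definition}\label{def:good}
A \emph{cell} is a non-empty intersection of $R$ with a short subcube. A set of
vertices is \emph{thin} if it is non-empty and contains no cell. A clique $U$ is
\emph{good} if
\[
|B\cap N(W)|\ge\delta^{|W|}\,|B|
\qquad\text{for every cell $B$ and every $W\subseteq U$.}
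\]
\end{definition}

There are at most $M$ cells, and each has at least $|S|/M>1$ vertices. In
particular, a set with one element is thin. The empty clique is good, and every
subset of a good clique is good.

\begin{lemma}\label{lem:extend}
If $U$ is a good clique with $|U|<d$, then every cell contains a vertex
$v\notin U$ such that $U\cup\{v\}$ is a good clique.
\end{lemma}

\begin{proof}
Consider the sets $B\cap N(W)$, where $B$ is a cell and $W\subseteq U$.
By~\eqref{eq:const} there are at most $2^dM\le n^{1/4}$ of them, and each has
size at least $\delta^d|S|/M>n^{-\delta^2}|S|>n^{1/2}$. By
Lemma~\ref{lem:dense}, fewer than $n^{1/2}$ vertices of $S$ are sparse to one or
more of them. If $B_0$ is the given cell, then $B_0\cap N(U)$ is itself one of
these sets, so it contains a vertex $v$ which is sparse to none of them. Now
$v\notin U$, the set $U\cup\{v\}$ is a clique, and for every cell $B$ and every
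$W\subseteq U$,
\[
|B\cap N(W\cup\{v\})|\ge\delta\,|B\cap N(W)|\ge\delta^{|W|+1}|B|. \qedhere
\]
\end{proof}

The next lemma provides the restriction for a single index.

\begin{lemma}\label{lem:random}
There is a probability distribution on cells $X$ such that, for every
subcube~$Q$,
\[
\Pr[\,X\cap Q\text{ is thin}\,]\le n^{-\epsilon^2/2}.
\]
\end{lemma}

\begin{proof}
Let $R_0=R$. For $t=1,\dots,d$ draw a half-cube $H_t$ uniformly and
independently. Put $R_t=R_{t-1}\cap H_t$ if this set is non-empty, and
$R_t=R_{t-1}$ otherwise. Then $X=R_d$ is a cell.

Write $Q$ as the intersection of a family $\mathcal H$ of half-cubes. Say that
stage $t$ is \emph{open} if $R_t$ meets $Q$ and more than $d$ members of
$\mathcal H$ fail to contain $R_t$. If stage $d$ is not open, then $X\cap Q$ is
either empty or a non-empty intersection of $R$ with at most $d+d$ half-cubes,
so it is not thin. If stage $d$ is open then so are all earlier stages, because
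the sets $R_t$ decrease.

Condition on any history in which stage $t-1$ is open. With probability more
than $d/(2k)$, the half-cube $H_t$ is the complement of a member of $\mathcal H$
that fails to contain $R_{t-1}$. Such an $H_t$ meets $R_{t-1}$ and misses $Q$,
so $R_t$ misses $Q$ and stage $t$ is not open. Hence stage $d$ is open with
probability at most $(1-\frac{d}{2k})^d\le e^{-d^2/(2k)}\le n^{-\epsilon^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Psi_G$ has a refutation with fewer than $n^{\epsilon^3k/4}$
clauses. For a clause $C$ and an index $i$, let $Q_i(C)$ be the subcube of those
$v$ for which setting $x^i=v$ falsifies all literals of $C$ in the variables
$x^i$. Draw cells $X_1,\dots,X_K$ independently as in Lemma~\ref{lem:random},
and put
\[
T(C)=\{\,i\in[K] : X_i\cap Q_i(C)\text{ is thin}\,\}.
\]
Since $K\le n^{\epsilon^2/4}$, each clause $C$ satisfies
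\[
\Pr[\,|T(C)|\ge d\,]\le K^d\,n^{-\epsilon^2d/2}\le n^{-\epsilon^3k/4}.
\]
By the union bound we can fix $X_1,\dots,X_K$ so that $|T(C)|<d$ for every
clause $C$ of the refutation.

Call a tuple $(v^1,\dots,v^K)\in X_1\times\dots\times X_K$ a \emph{witness} for
$C$ if
\begin{enumerate}
\item[(a)] the assignment $y=1$, $x^1=v^1,\dots,x^K=v^K$ falsifies $C$, and
\item[(b)] the vertices $v^i$ with $i\in T(C)$ are distinct and form a good
clique.
\end{enumerate}
For the empty clause $T(C)=\emptyset$, because each $X_i$ is a cell, and so
every tuple is a witness. Let $C$ be the first clause of the refutation that has
a witness, and let $(v^1,\dots,v^K)$ be one.

Suppose that $C$ is a clause of $\Psi_G$, on indices $i$ and $j$. By~(a) it is
of type 1 or~3, and $v^i$ and $v^j$ are equal or non-adjacent. But
$X_i\cap Q_i(C)=\{v^i\}$ and $X_j\cap Q_j(C)=\{v^j\}$ are thin, so
$i,j\in T(C)$. This contradicts~(b).

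Hence $C$ is derived from two earlier clauses. For each $j\notin T(C)$ the set
$X_j\cap Q_j(C)$ contains $v^j$ and is not thin, so it contains a cell. Let
$T'=T(C)\cup\{i\}$ if the pivot is one of the variables $x^i$, and let $T'=T(C)$
if the pivot is $y$. If this adds a new index $i$, use Lemma~\ref{lem:extend} to
replace $v^i$ by a vertex of $X_i\cap Q_i(C)$ that extends the good clique
in~(b). In every case the tuple still satisfies~(a), and now the vertices $v^j$
with $j\in T'$ are distinct and form a good clique.

An assignment that falsifies $C$ falsifies one of its premises, say $C'$. For
$j\notin T'$, every literal of $C'$ in the variables $x^j$ occurs in $C$. Thus
$X_j\cap Q_j(C')$ includes $X_j\cap Q_j(C)$, and so contains a cell. It follows
that $T(C')\subseteq T'$, and our tuple is a witness for $C'$. This contradicts
the choice of $C$. Therefore $L(\Psi_G)\ge n^{(\epsilon^3/4)\log n}$.
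\end{proof}

\begin{remark}
The number of indices entered the proof only through the inequality
$K\le n^{\epsilon^2/4}$. So, for every $c$-Ramsey graph, the same lower bound
holds for the binary encoding of the much weaker statement that there is no
clique or independent set of size $\lfloor n^{\epsilon^2/4}\rfloor$. A direct
application of the size--width relation gives nothing here, since that formula
has $n^{\Omega(1)}$ variables and a refutation of width $O(\log^2n)$.
\end{remark}

\end{document}
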